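\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\Aff}{\mathbb A}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\Db}{\mathrm D^{\mathrm b}}\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\rK}{\mathrm K}\newcommand{\rG}{\mathrm G}\newcommand{\KH}{\mathrm{KH}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\colim}{colim}\DeclareMathOperator{\var}{var}
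\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Simultaneous categorical resolutions and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov constructed simultaneous categorical resolutions of nodal degenerations of even dimension. We give a necessary and sufficient condition for a large class of isolated hypersurface singularities, in every dimension: a resolution exists after a base change if and only if all links are rational homology spheres. The class contains all plane curve singularities, all weighted homogeneous surface singularities, and all singularities defined by invertible polynomials. In particular, nodes of odd dimension never admit a resolution, while many non-rational singularities do. For simple singularities of even dimension we determine exactly which base changes work. We also prove a K-theoretic existence criterion with no assumption on the singularities.
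\end{abstract}

\maketitle

\section{Introduction}

Let $B=\Spec R$ be a smooth affine complex curve with a point $o$ defined by a function $t\in R$, and put $B^o=B\setminus\{o\}$. A \emph{degeneration} is a flat projective morphism $f\colon X\to B$ of relative dimension $n\ge1$ which is smooth over $B^o$. Its \emph{critical points} are the points where $f$ is not smooth, and $X_o$ is its central fiber. A \emph{base change of index $N$} is the pullback along a morphism $(B',o')\to(B,o)$ of such curves for which the preimage of $o$ is the divisor $No'$.

By a theorem of Brieskorn \cite{Bri}, a degeneration of surfaces with rational double points acquires a simultaneous resolution after a base change. The following notion replaces it in higher dimensions.

\begin{definition}[{\cite[Definition~1.4]{Ku}}]
A \emph{simultaneous categorical resolution} of $X$ consists of an enhanced triangulated category $\cC$, smooth and proper over $B$, and $B$-linear functors $\pi^*\colon\Perf(X)\to\cC$ and $\pi_*\colon\cC\to\Db(X)$ such that $\pi^*$ is left adjoint to $\pi_*$ and $\pi_*\pi^*\cong\id$.
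\end{definition}

Kuznetsov proved that such a resolution exists if $n$ is even and both $X$ and $X_o$ have an ordinary double point \cite[Theorem~1.7]{Ku}. This happens after a base change of index $2$ of a nodal degeneration with smooth total space. His general result \cite[Theorem~3.11]{Ku} requires rational singularities and a special Lefschetz decomposition on an exceptional divisor, and he asked for constructions in more general situations. For nodes of odd dimension, Kuznetsov--Shinder \cite{KS} and Alexeev--Kuznetsov \cite{AK} obtained smooth and proper families by removing or adding semiorthogonal components. These families are not resolutions of $X$.

We show that the existence of resolutions is controlled by the local monodromy. Assume that $X$ is smooth and $x$ is an isolated critical point. Let $T_x$ be the monodromy operator on $H^n(F_x,\QQ)$, where $F_x$ is the Milnor fiber. The link of $(X_o,x)$ is a rational homology sphere exactly when $1$ is not an eigenvalue of $T_x$.

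We call $x$ \emph{weighted homogeneous} if $t\circ f$ is a weighted homogeneous polynomial $g$ in some analytic coordinates. We say it is \emph{of abelian type} if, moreover, the rational motive with compact support of $\{g=0\}\subset\Aff^{n+1}$ lies in the thick tensor subcategory generated by motives of curves.

\begin{theorem}\label{thm:main}
Let $X\to B$ be a degeneration with smooth total space and finitely many critical points.
\begin{enumerate}
\item[(i)] If a base change of index $N$ has a simultaneous categorical resolution, then
\[
1+T_x+\dots+T_x^{N-1}=0
\]
for each critical point $x$. In particular, all links are rational homology spheres.
\item[(ii)] Conversely, let all links be rational homology spheres. Assume that $n=1$, or that all critical points are weighted homogeneous of abelian type. Then some base change has a simultaneous categorical resolution.
\end{enumerate}
\end{theorem}

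The conservativity conjecture for motives predicts that the abelian type condition in (ii) is automatic. In the following cases no conjecture is needed. Recall that a polynomial in $n+1$ variables is \emph{invertible} if it is a sum of $n+1$ monomials with linearly independent exponents.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, assume one of the following:
\begin{itemize}
\item $n=1$;
\item $n=2$ and the critical points are weighted homogeneous;
\item the critical points are given by invertible weighted homogeneous polynomials.
\end{itemize}
Then some base change has a simultaneous categorical resolution if and only if all links are rational homology spheres.
\end{corollary}

For curves the condition says that all singular points are unibranch. Among simple singularities it holds for every type if $n$ is even, and exactly for $A_{2k}$, $E_6$, $E_8$ if $n$ is odd. So the parity assumption in Kuznetsov's theorem cannot be removed, whatever the base change and the global monodromy. On the other hand, rationality of the singularities is not needed: the corollary applies to $z_0^2+z_1^3+z_2^7$.

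For simple singularities of even dimension we prove more.

\begin{theorem}\label{thm:ade}
Let $n$ be even. Assume that near each critical point $x$ the degeneration $X$ is analytically isomorphic over $B$ to $\{g_x(z)=t^{N_x}\}$, where $g_x$ is a simple singularity with Coxeter number $h_x$. Then $X$ has a simultaneous categorical resolution if and only if $h_x$ divides $N_x$ for all $x$. In this case there is one for which $\pi^*$ is an equivalence over $B^o$ and is also right adjoint to $\pi_*$.
\end{theorem}

The case of type $A_1$ with $N_x=2$ is Kuznetsov's theorem over $\CC$. Our last result allows arbitrary singularities.

\begin{theorem}\label{thm:criterion}
Let $X\to B$ be a base change of index at least $2$ of any degeneration. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a simultaneous categorical resolution.
\item[(b)] $\Db(X)$ is, up to direct summands, a $B$-linear Verdier quotient of a category smooth and proper over $B$.
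\item[(c)] There are a category $\cS$, smooth and proper over $B$, and a $B$-linear functor $\cS\to\Db(X)$ such that the class $[\cO_\Delta]\in\rG_0(X\times_BX)$ of the diagonal comes from $\rK_0(\Db(X)\otimes_R\cS)$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main}(ii) has three stages. We first prove Theorem~\ref{thm:criterion}. It rests on Efimov's theorem that $\Db(X)$ is of finite type \cite{Ef1}, and on a relative form of his version of Wall's finiteness criterion \cite{Ef2}. The strategy of Proposition~\ref{prop:wall} is his, and goes back to Mather \cite{Mat}. Next we check condition (c) for an isotrivial degeneration with the prescribed singularity. Finally, we modify its resolution until it can be transplanted to any degeneration with the same singularity. Part (i) follows from the Gauss--Manin connection on periodic cyclic homology.

Several questions remain open. We do not prove the converse in Theorem~\ref{thm:main} for singularities of dimension $n\ge2$ that are not weighted homogeneous, and we do not find the smallest index in (ii). Also, outside Theorem~\ref{thm:ade}, the restriction of our resolution to $B^o$ contains $\Perf(X^o)$ as an admissible subcategory and may be larger. The definition allows this, and we do not know if the complement can be removed.

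\medskip
\textbf{Conventions.} A \emph{category} is a small idempotent complete pretriangulated $R$-linear dg category. Functors, $\Hom$-complexes and tensor products are $R$-linear and derived. Limits and colimits are homotopy ones, and quotients are idempotent completed. A subscript $o$ denotes the base change to $o$.

We write $\wh\cC$ for the ind-completion and identify $\wh{\cC^{\op}\otimes\cE}$ with the category of continuous functors $\wh\cC\to\wh\cE$. The diagonal bimodule $\Delta_\cC$ corresponds to the identity. The adjoints of $\phi$ are $\phi^L$ and $\phi^R$, the latter taken between ind-completions.

A category is \emph{saturated} if it is smooth and proper over $R$. For saturated $\cS$ we have $\Fun(\cS,\cE)=\cS^{\op}\otimes\cE$, and functors between saturated categories have both adjoints. A category is \emph{of finite type} if it is a compact object among categories. Saturated categories are of finite type, and categories of finite type are smooth and have a generator \cite{TV}. A \emph{compactification} of $\cD$ is a quotient functor $q\colon\cC\to\cD=\cC/\cK$ with $\cC$ saturated.

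We often use Thomason's theorem \cite{Tho}: an object lies in a dense triangulated subcategory if and only if its class lies in the $\rK_0$ of that subcategory.

\section{Linear categories and compactifications}

\subsection{Cell attachments}

Fix a saturated category $\cS$, and let $\cV=\wh{\cS^{\op}\otimes\cS}$ be the monoidal category of continuous endofunctors of $\wh\cS$. The functor $\Lambda\mapsto\Perf(\Lambda)$ from algebras in $\cV$ to categories under $\cS$ is fully faithful and has the right adjoint $\beta\mapsto\beta^R\beta$. Its image consists of the functors $\beta\colon\cS\to\cE$ whose image generates $\cE$.

A \emph{cell attachment} is a pushout of the augmentation $\Free(P)\to1$ of the free algebra on a compact object $P\in\cV$. In terms of categories, it universally makes a given morphism $\beta P\to\beta$ nullhomotopic. A morphism of algebras is \emph{cellular} if it is a finite composition of cell attachments. An algebra $F$ is \emph{cellular} if $1\to F$ is.

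\begin{lemma}\label{lem:nilpotent}
Let $\Psi$ be an endofunctor of a saturated category $\cC$ with $\Psi^k=0$ for some $k$. Let $\lambda\colon\cC\to\cC_1$ be the cell attachment along a morphism $\phi\colon\Psi[-1]\to\id$. Then $\cC_1$ is saturated, and there is a triangle
\begin{equation}\label{eq:triangle}
\lambda\Psi\lambda^R\to\lambda\lambda^R\to\id .
\end{equation}
If $\Psi^2=0$, then $\lambda^R\lambda=\Cone(\phi)$. If $q\colon\cC\to\cD$ is a compactification and $q\Psi q^R=0$, then $\cC_1/\langle\lambda(\ker q)\rangle=\cD$.
\end{lemma}

\begin{proof}
The algebra $\lambda^R\lambda$ is filtered by the number of cells, with quotients $\Psi^i$ and with $\Cone(\phi)$ as the term $i\le1$. So $\cC_1$ is proper. The triangle is the standard resolution of the diagonal bimodule of a cell attachment, and it shows that $\cC_1$ is smooth. The quotient in the last claim is obtained from $\cD$ by attaching the cell $q\Psi q^R=0$.
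\end{proof}

\begin{lemma}\label{lem:cellular}
Cellular algebras include the algebras $\Free(P)$ and are closed under finite colimits. If $F$ is cellular, then $\Perf(F)$ has a compactification with a semiorthogonal decomposition into copies of $\cS$.
\end{lemma}

\begin{proof}
The map $1\to\Free(P[1])$ is a pushout of $\Free(P)\to1$, and the codiagonal of $\Free(P)\to1$ is $\Free(P[1])\to1$. By induction, codiagonals of cellular morphisms are cellular. A morphism $F\to G$ of cellular algebras factors as $F\to F\sqcup G\to G$, where the second arrow is a pushout of $F\sqcup F\to F$. So it is cellular, and the first claim follows.

We construct by induction a compactification $q\colon\cC\to\Perf(F)$ together with a lift $\sigma\colon\cS\to\cC$ of $\beta\colon\cS\to\Perf(F)$. Let $F'$ be obtained by attaching a cell along $\phi\colon\beta P\to\beta$. Since $\Fun(\cS,-)=\cS^{\op}\otimes-$ preserves quotients, $\phi\cong q(\psi)$ for some morphism $\psi\colon\rho\to\sigma$ in $\Fun(\cS,\cC)$.

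Let $\cC'$ be the semiorthogonal gluing of $\cC$ and $\cS$ along $\Cone(\psi)$. It is saturated \cite{LS}, and it is obtained from $\cC$ by freely adjoining a functor $\sigma'\colon\cS\to\cC'$ and a morphism $\Cone(\psi)\to\sigma'$. Inverting the composition $\sigma\to\sigma'$ therefore freely adjoins a retraction of $\sigma\to\Cone(\psi)$, that is, a nullhomotopy of $\psi$. Hence $\Perf(F')$ is the quotient of $\cC'$ by $\ker q$ and the values of $\Cone(\sigma\to\sigma')$.
\end{proof}

\subsection{Finiteness and smoothness}

\begin{proposition}\label{prop:wall}
Let $\cD$ be of finite type, and let $\cS\to\cD$ be a functor from a saturated category. If $[\Delta_\cD]$ lies in the image of $\rK_0(\cD^{\op}\otimes\cS)$, then $\cD$ has a compactification with a semiorthogonal decomposition into copies of $\cS$ and $\Perf(R)$.
\end{proposition}

\begin{proof}
Every object of $\cD^{\op}\otimes\cS$ is the image of $\Delta_\cS$ under a functor $\cS^{\op}\to\cD^{\op}$. Replacing $\cS$ by $\cS\times\cS\times\Perf(R)$, we may thus assume that the image of $\beta\colon\cS\to\cD$ generates $\cD$ and that $[\Delta_\cD]$ comes from $\rK_0(\cS^{\op}\otimes\cS)$. Then $\cD=\Perf(\Lambda)$, where $\Lambda=\beta^R\beta$. We show that $\Lambda$ is cellular.

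Since $\cS$ and $\cD$ are of finite type, $\Lambda$ is a compact algebra. By Lemma~\ref{lem:cellular} it is a retract $\Lambda\xrightarrow{i}F\xrightarrow{r}\Lambda$ of a cellular algebra. The coequalizer of $\id_F$ and $ir$ is cellular. It coincides with the coequalizer of $\id_\Lambda$ and $ri$, which is $S^1\otimes\Lambda$.

A morphism from $S^1\otimes\Lambda$ to an algebra $\Lambda'$ is a morphism from $\Lambda$ to the trivial square-zero extension $\Lambda'^{S^1}=\Lambda'\oplus\Lambda'[-1]$. Hence $S^1\otimes\Lambda$ is the tensor algebra $\mathrm T_\Lambda(M)$ of the bimodule $M=\Cone(\Lambda\otimes\Lambda\to\Lambda)$.

By Thomason's theorem, $M$ is a finite iterated extension of bimodules $\Lambda\otimes P\otimes\Lambda$ with $P$ compact. For such a bimodule the augmentation of its tensor algebra is a cell attachment. For a triangle $M'\to M\to M''$, the map $\mathrm T_\Lambda(M)\to\mathrm T_\Lambda(M'')$ is a pushout of $\mathrm T_\Lambda(M')\to\Lambda$. So $\mathrm T_\Lambda(M)\to\Lambda$ is cellular, and Lemma~\ref{lem:cellular} finishes the proof.
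\end{proof}

\begin{lemma}\label{lem:finite}
If $\cD$ is smooth over $R$ and of finite type over $\CC$, then it is of finite type over $R$.
\end{lemma}

\begin{proof}
Write $\cD$ as a filtered colimit of categories $\cE_i$ of finite type over $R$. Since $\Delta_\cD$ is compact, the functor $\colim\Fun_R(\cD,\cE_i)\to\Fun_R(\cD,\cD)$ is fully faithful. Its source is idempotent complete, so its image is thick. It suffices to show that the image contains $\id$.

Put $R^e=R\otimes_\CC R$. An $R$-linear functor is the same as an $R$-module in the $R^e$-linear category of $\CC$-linear functors, and $R$ is perfect over $R^e$. By assumption $\id$ lifts to a $\CC$-linear functor $s\colon\cD\to\cE_i$. Then $R\otimes_{R^e}s$ is an $R$-linear lift of $R\otimes_{R^e}\id$. The bar resolution shows that $\id$ lies in the localizing subcategory generated by $R\otimes_{R^e}\id$. Being compact, it is a retract of a finite stage of this resolution, so it lies in the thick subcategory generated by $R\otimes_{R^e}\id$.
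\end{proof}

\begin{lemma}\label{lem:cover}
Let $\cA,\cK\subset\cC$ be thick subcategories with $\Hom(\cA,\cK)=0$. Let $q\colon\cC\to\cD=\cC/\cK$ and $r\colon\cC\to\cQ=\cC/\cA$ be the quotients. Then $\cC$ is smooth if and only if $\cD$ and $\cQ$ are smooth and the bimodules $qr^R$ and $rq^R$ are compact.
\end{lemma}

\begin{proof}
The four bimodules in question are the images of $\Delta_\cC$. So it is enough to prove, for any $\cN$, that an object $M\in\wh{\cN\otimes\cC}$ with compact images under $q$ and $r$ is compact, and similarly for $\cC^{\op}$. There is a morphism from a compact object to $M\oplus M[1]$ which $q$ takes to an isomorphism. Its cone lies in $\wh{\cN\otimes\cK}$ and has compact image under $r$. Since $r$ is fully faithful on $\cK$, the cone is compact. The same argument works for $\cC^{\op}$.
\end{proof}

\subsection{The derived category of a degeneration}

From now on $\cA=\Perf(X)$ and $\cD=\Db(X)$, and $i$ denotes the embedding of a central fiber. We call $X$ \emph{ramified} if $i^*\Db(X)$ generates $\Db(X_o)$. This property is preserved by base change.

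\begin{lemma}\label{lem:kunneth}
\textup{(i)} A base change of index at least $2$ is ramified. So is a degeneration with finitely many critical points which is formally isomorphic at each of them to such a base change.

\textup{(ii)} Let $X$ be ramified, and let $Z$ be a quasiprojective $B$-scheme, regular over $B^o$. Then $\Db(X)\otimes_R\Db(Z)=\Db(X\times_BZ)$.
\end{lemma}

\begin{proof}
(i) If $B\to B_1$ has zero derivative at $o$, then the map of derived self-intersections $o\times_Bo\to o\times_{B_1}o$ factors through a point. So for a pullback $X$ from $B_1$ the two projections $X_o\times_XX_o\to X_o$ are homotopic, and base change gives $i^*i_*F\cong F\oplus F[1]$. In the second case $\Db(X_o)$ is generated by line bundles and the residue fields of the critical points \cite{Or2}, and for these residue fields the splitting is a formal question.

(ii) The analogous statement over $\CC$ is \cite[Proposition~4.6.2]{Gai}. Tensoring it with $R$ over $R^e$ and using the projection formula shows that our functor is fully faithful. Its image contains the objects $F\boxtimes_Bi_*G=i_*(i^*F\boxtimes G)$, and hence all complexes supported over $o$. The quotient by these complexes is the derived category of a regular scheme, which is generated by box products of line bundles.
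\end{proof}

Theorem~\ref{thm:criterion} holds for every ramified $X$, and we prove it in this generality.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(a)$\Rightarrow$(c). We have $\Fun(\cA,\Perf R)=\Db(X)$ by \cite{BNP}, so $\pi^*$ is an object of $\Db(X)\otimes\cC$. Its image under $1\otimes\pi_*$ is a Fourier--Mukai kernel of the inclusion $\cA\to\cD$, and so is $\cO_\Delta$.

(c)$\Rightarrow$(b). Grothendieck duality over $B$ and Lemma~\ref{lem:kunneth} give $\cD^{\op}\otimes\cD=\Db(X\times_BX)$. The diagonal bimodule corresponds to $\Delta_*\omega^\bullet_{X/B}$, the Grothendieck dual of $\cO_\Delta$. In particular $\cD$ is smooth over $R$. It is of finite type over $\CC$ by \cite{Ef1}, hence over $R$ by Lemma~\ref{lem:finite}. Dualizing (c), we can apply Proposition~\ref{prop:wall} to $\cS^{\op}$.

(b)$\Rightarrow$(a). Let $q\colon\cC\to\cD$ be a compactification and put $\pi_*=q$. For $a\in\cA$ the functor $\Hom(a,q(-))$ takes values in $\Perf(R)$, so it is corepresented by an object $\pi^*a$. This object is left orthogonal to $\ker q$. Therefore $\Hom(a,qc)=\Hom(q\pi^*a,qc)$ for all $c$, and $a\cong q\pi^*a$.
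\end{proof}

Call a compactification \emph{standard} if it has a semiorthogonal decomposition into categories $\Perf(Y)$, with $Y$ smooth and projective over $B$. The proof shows that if (c) holds with $\cS=\Perf(Y)$, then $\cD$ has a standard compactification. By Lemma~\ref{lem:kunneth}(ii), compactifications of ramified degenerations can be pulled back along base changes, and $\cD_o=\Db(X_o)$.

\section{Construction of simultaneous categorical resolutions}

In \S\ref{ss:good} we treat degenerations whose general fiber has good reduction in a motivic sense. In \S\ref{ss:local} we make the resulting compactification local at the critical points, and in \S\ref{ss:transplant} we move it to other degenerations. Theorem~\ref{thm:main}(ii) is proved in \S\ref{ss:proof}.

\subsection{Degenerations with good reduction}\label{ss:good}

Let $\KH$ denote homotopy K-theory. For a quasiprojective $\CC$-scheme $Z$, consider the condition
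\begin{equation}\tag{$*_Z$}
\KH_*\bigl(\Db(Z)\otimes_\CC\Perf(X_o)\bigr)_\QQ\xrightarrow{\ \sim\ }\rG_*(Z\times X_o)_\QQ ,
\end{equation}
where the map is induced by $\Perf(X_o)\subset\Db(X_o)$.

We will also use the following remark. If $\phi$ is a base change of index $m$ and $\cN$ is any category, then additivity gives
\begin{equation}\label{eq:multiply}
\phi^*i_*\delta=i_*(m\delta)\qquad\text{for }\delta\in\rK_*(\cN_o).
\end{equation}

\begin{proposition}\label{prop:good}
Let $X$ be ramified. Assume that
\begin{enumerate}
\item[(1)] there are a smooth projective $B$-scheme $Y$, a functor $\beta\colon\Perf(Y)\to\cD$ and a class $\xi\in\rG_0(X\times_BY)$ such that $[\cO_\Delta]=(1\otimes\beta)\xi$ over $B^o$;
\item[(2)] $(*_Z)$ holds for some smooth projective $Z$ which surjects onto $X_o$.
\end{enumerate}
Then after any base change of sufficiently divisible index $\cD$ has a standard compactification.
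\end{proposition}

Coherent kernels extend from $B^o$ to $B$. So (1) depends only on $X^o$, and it holds if $X^o\cong Y^o$.

\begin{proof}
By localization, $[\cO_\Delta]=(1\otimes\beta)\xi+i_*\delta$ with $\delta\in\rG_0(X_o\times X_o)$. Since $i^*i_*=0$ on $\rG_0$, the class of the diagonal of $X_o$ equals $(1\otimes\beta_o)i^*\xi$. By additivity, the map in $(*_Z)$ factors through $\rG_*(Z\times Y_o)_\QQ$. Hence $\rG_0(Z\times Y_o)\to\rG_0(Z\times X_o)$ is rationally surjective.

Pushing forward along $Z\to X_o$, we obtain $m\delta=(1\otimes\beta_o)\eta$ for some $m>0$ and $\eta\in\rG_0(X_o\times Y_o)$. By \eqref{eq:multiply}, after a base change $\phi$ of index $km$ the class of the diagonal is $(1\otimes\beta)(\phi^*\xi+ki_*\eta)$. So Theorem~\ref{thm:criterion}(c) holds with $\cS=\Perf(Y)$.
\end{proof}

\subsection{Local compactifications}\label{ss:local}

Here and in \S\ref{ss:transplant} all degenerations are ramified and Gorenstein, with a finite set $\Sigma$ of critical points. Let $j$ be the embedding of $X\setminus\Sigma$, and let $\cA_\Sigma\subset\cD_\Sigma$ be the subcategories of complexes supported on $\Sigma$. They depend only on the formal completion along $\Sigma$.

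Every morphism between an object of $\cA$ and an object of $\cD_\Sigma$, in either direction, factors through $\cA_\Sigma$ by means of a Koszul complex (see \cite{Or2}). Therefore
\begin{equation}\label{eq:product}
\cD/\cA_\Sigma=\Perf(X\setminus\Sigma)\times\cP,\qquad\cP:=\cD/\cA=\cD_\Sigma/\cA_\Sigma .
\end{equation}
For $d\in\cD_\Sigma$, the continuous extension of $\Hom(d,-)$ from $\cA$ to $\wh\cA$ is $\mathrm R\Gamma(d^\vee\otimes-)$. It vanishes on $j_*u$ for every quasicoherent complex $u$ on $X\setminus\Sigma$.

\begin{definition}
A compactification of $\cD$ with kernel $\cK$ is \emph{local} if $\Hom(\cK,\pi^*j_*u)=0$ for all such $u$.
\end{definition}

Locality is preserved by base change. To measure its failure, let $q\colon\cC\to\cD$ be any compactification. Since $X$ is Gorenstein, $q$ also has a right adjoint $\pi^!$ on $\cA$. It satisfies $q\pi^!\cong\id$ and $\Hom(\cK,\pi^!\cA)=0$. If $\mathbf S$ is the Serre functor of $\cC$ over $R$, then duality gives
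\begin{equation}\label{eq:serre}
\mathbf S\pi^*(a)[-n]\cong\pi^!(a\otimes\omega_{X/B}).
\end{equation}

We identify $\Fun(\cA,\cC)$ with $\cD^{\op}\otimes\cC$, so that $d\otimes c$ is the functor $\Hom(d,-)\otimes c$. Then the image of $\nu\in\cC^{\op}\otimes\cC$ in $\cD^{\op}\otimes\cC$ is $\nu\pi^!$. A functor $\cA\to\cC$ with values in $\cK$ lies in $\cD^{\op}\otimes\cK$, because its image in $\cD^{\op}\otimes\cD$ is a kernel of the zero functor. This applies to the \emph{defect}
\[
\gamma=\Cone(\pi^*\to\pi^!)\in\cD^{\op}\otimes\cK ,
\]
where the morphism is the one that $q$ takes to the identity.

\begin{proposition}\label{prop:local}
Assume that $\cD$ has a standard compactification and that $(*_Z)$ holds for all $Z$. Then after any base change of sufficiently divisible index $\cD$ has a local compactification.
\end{proposition}

\begin{proof}
\emph{Step 1: after a base change, $[\gamma]=[\nu\pi^!]$ for a functor $\nu\colon\cC\to\cK$.} The obstruction to lifting $[\gamma]$ to $\rK_0(\cC^{\op}\otimes\cK)$ is a class $\partial[\gamma]\in\rK_{-1}(\cK^{\op}\otimes\cK)$. It vanishes over $B^o$, where $\cD$ is saturated and $q$ has a section.

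Let $\cN$ be any of the four products of $\cC^{\op}$ or $\cD^{\op}$ with $\cC$ or $\cD$. By Lemma~\ref{lem:kunneth} and Quillen's localization theorem,
\[
\rK(\cN_o)\to\rK(\cN)\to\rK(\cN_{B^o})
\]
is a fiber sequence, and $\rK(\cN_o)=\KH(\cN_o)$. By localization in each factor, the same holds when $\cK$ is allowed as a factor. So $\partial[\gamma]=i_*\delta$ with $\delta\in\rK_{-1}(\cK_o^{\op}\otimes_\CC\cK_o)$. By \eqref{eq:multiply}, it suffices to show that this group is torsion.

Let $\cE$ be $\cC_o^{\op}$ or $\cD_o^{\op}$. By the conditions $(*_Z)$, the composition
\[
\KH(\cE\otimes_\CC\cA_o)\to\KH(\cE\otimes_\CC\cC_o)\to\KH(\cE\otimes_\CC\cD_o)
\]
is a rational equivalence. Hence it is one for $\cE=\cK_o^{\op}$ too. Thus $\rK_*(\cE\otimes\cK_o)_\QQ$ embeds into $\rK_*(\cE\otimes\cC_o)_\QQ$ for all three choices of $\cE$. Applying this twice, and passing to opposite categories in between, we embed our group rationally into $\rK_{-1}(\cC_o^{\op}\otimes\cC_o)_\QQ=0$.

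\smallskip
\emph{Step 2: there is a compactification whose defect has zero class in $\rK_0(\cP^{\op}\otimes\cK)$.} We first compute the effect of a cell attachment. Let $\lambda\colon\cC\to\cC_1$ be as in Lemma~\ref{lem:nilpotent}, with $q\Psi q^R=0$, and mark the data of the new compactification with the subscript $1$. Then $\lambda^R\pi_1^!=\pi^!$ and $\lambda^L\pi_1^*=\pi^*$. So \eqref{eq:triangle} and its left adjoint give triangles
\begin{equation}\label{eq:adjoints}
\lambda\Psi\pi^!\to\lambda\pi^!\to\pi_1^!,\qquad\pi_1^*\to\lambda\pi^*\to\lambda\Psi^L\pi^* .
\end{equation}
The functors $\Psi\pi^!$ and $\Psi^L\pi^*$ take values in $\cK$. For the first this is the assumption on $\Psi$. For the second it follows from $\Hom(\Psi^L\pi^*a,\pi^!a')=\Hom(a,q\Psi\pi^!a')=0$. The composition $\pi_1^*\to\lambda\pi^*\to\lambda\pi^!\to\pi_1^!$ thus becomes an isomorphism in $\cD$, and its cone is $\gamma_1$. Hence
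\begin{equation}\label{eq:defect}
[\gamma_1]=\lambda\bigl([\gamma]+[\Psi^L\pi^*]-[\Psi\pi^!]\bigr).
\end{equation}

Now let $\cC'$ be the tensor product of $\cC$ with the path category of $1\to2\to3$. It has embeddings $\sigma_1\to\sigma_2\to\sigma_3$ of $\cC$, with $\Hom(\sigma_ic,\sigma_jc')$ equal to $\Hom(c,c')$ for $i\le j$ and zero otherwise. Invert the two arrows and then apply $q$. This makes $\cC'$ a compactification of $\cD$ with adjoints $\sigma_1\pi^*$ and $\sigma_3\pi^!$. Put $\kappa_{ij}=\Cone(\sigma_i\to\sigma_j)$. The defect of $\cC'$ has the class
\[
[\sigma_1\nu\pi^!]+[\kappa_{12}\pi^!]+[\kappa_{23}\pi^!].
\]
Define functors from $\cC$ to the kernel of $\cC'\to\cD$, and an endofunctor of $\cC'$, by
\[
\alpha=\sigma_1\nu\oplus\kappa_{12},\qquad\beta=\kappa_{23}\mathbf S[1-n],\qquad\Psi=\alpha\sigma_3^R\oplus\sigma_1\beta^R .
\]
Both summands of $\Psi$ vanish in $\cD^{\op}\otimes\cD$. The first kills $\langle\sigma_1\cC,\sigma_2\cC\rangle$ and takes values in it. The second kills $\sigma_1\cC$ and takes values in it. So $\Psi^3=0$, and we can attach a cell along the zero morphism $\Psi[-1]\to\id$.

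Since $\beta^R\sigma_3\pi^!=0$ and $\alpha^L\sigma_1\pi^*=0$, we have $\Psi\sigma_3\pi^!=\alpha\pi^!$ and $\Psi^L\sigma_1\pi^*=\beta\pi^*$. By \eqref{eq:defect} and \eqref{eq:serre}, the new defect has the class
\[
\lambda\bigl([\kappa_{23}\pi^!]-[\kappa_{23}\pi^!(-\otimes\omega_{X/B})]\bigr).
\]
The line bundle $\omega_{X/B}$ is trivial near $\Sigma$, so it acts trivially on $\cP$. Hence this class vanishes over $\cP$.

\smallskip
\emph{Step 3.} Let $\cC$ now denote the compactification from Step~2. By Thomason's theorem, the image of $\gamma$ in $\cP^{\op}\otimes\cK$ lifts to $\cD_\Sigma^{\op}\otimes\cK$. By \eqref{eq:product}, the projection of $\gamma$ to this lift is a morphism modulo $\cA_\Sigma^{\op}\otimes\cK$. Representing it by a roof gives a triangle
\[
M\to\gamma\to\gamma',\qquad M\in\cA^{\op}\otimes\cK,\quad\gamma'\in\cD_\Sigma^{\op}\otimes\cK .
\]
Let $\Psi=M\pi_*$ be the image of $M$ in $\cC^{\op}\otimes\cK$ under $\pi^*$. Then $\Psi\cC\subset\cK$ and $\Psi\cK=0$, so $\Psi^2=0$. Attach a cell along the morphism $\Psi[-1]\to\id$ adjoint to $M[-1]\to\gamma[-1]\to\pi^*$.

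As $\Psi^L\pi^*=0$, we have $\pi_1^*=\lambda\pi^*$ by \eqref{eq:adjoints}. By Lemma~\ref{lem:nilpotent}, $\lambda^R\pi_1^*=\Cone(M[-1]\to\pi^*)$, which is the fiber of $\pi^!\to\gamma'$. So for $\kappa\in\cK$ and $a\in\cA$ we obtain
\[
\Hom(\lambda\kappa,\pi_1^*a)=\Hom(\kappa,\gamma'(a)[-1]).
\]
This extends by continuity to $a\in\wh\cA$. The right side vanishes for $a=j_*u$, because $\gamma'\in\cD_\Sigma^{\op}\otimes\cK$. The objects $\lambda\kappa$ generate the new kernel, so the new compactification is local.
\end{proof}

\subsection{Changing the degeneration}\label{ss:transplant}

\begin{proposition}\label{prop:transplant}
Assume that the formal completions of $X$ and $X'$ along their critical sets are isomorphic over $B$. If $\Db(X')$ has a local compactification, then $\Db(X)$ has a compactification.
\end{proposition}

\begin{proof}
We identify the categories $\cA_\Sigma\subset\cD_\Sigma$ for $X$ and $X'$. Let $q'\colon\cC'\to\Db(X')$ be a local compactification with kernel $\cK$, and let $\cC_\Sigma$ be the preimage of $\cD_\Sigma$. The functor $\pi^*$ embeds $\cA_\Sigma$ into $\cC_\Sigma$. Define
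\[
\cC=\cA\sqcup_{\cA_\Sigma}\cC_\Sigma .
\]
An object of $\wh\cC$ is a pair $(a,c)\in\wh\cA\times\wh\cC_\Sigma$ with an isomorphism $\Gamma a\cong\pi_*c$, where $\Gamma$ is local cohomology along $\Sigma$. The functors from $\cA$ and $\cC_\Sigma$ are $a\mapsto(a,\pi^*\Gamma a)$ and $c\mapsto(\pi_*c,c)$. They are fully faithful, and
\begin{equation}\label{eq:homs}
\Hom_\cC(a,c)=\Hom_X(a,q'c),\qquad\Hom_\cC(c,a)=\Hom_{\wh\cC_\Sigma}(c,\pi^*\Gamma a).
\end{equation}

The same construction applied to $X'$ returns $\cC'$. Indeed, $\Perf(X')$ and $\cC_\Sigma$ generate $\cC'$, and both formulas \eqref{eq:homs} hold in $\cC'$. The first is adjunction. The second holds because locality gives $\Hom(c,\pi^*j_*u)=\Hom(q'c,j_*u)=0$ for $c\in\cC_\Sigma$.

The same reasoning shows that $\cD=\cA\sqcup_{\cA_\Sigma}\cD_\Sigma$. Hence $\cC/\cK=\cD$. The quotient $\cQ=\cC/\cA=\cC_\Sigma/\cA_\Sigma$ is the same for $X$ and $X'$.

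For properness, only the second complex in \eqref{eq:homs} needs attention. We may assume that $a$ is a line bundle. Then $\Gamma a\cong\Gamma\cO_{X'}$, and the complex is $\Hom_{\cC'}(c,\pi^*\cO_{X'})$, which is perfect over $R$.

For smoothness we use Lemma~\ref{lem:cover}. The category $\cD$ is smooth because $X$ is ramified, and $\cQ$ is smooth as a quotient of $\cC'$. Let $q_\Sigma$ and $r_\Sigma$ be the restrictions of $q$ and $r$ to $\cC_\Sigma$, and let $\iota\colon\cD_\Sigma\to\cD$ be the inclusion. The functor $r^R$ takes values in the pairs $(0,c)$, which lie in $\wh\cC_\Sigma$. The functor $r$ kills the pairs $(j_*u,0)\in\wh\cA$, so it factors through the projection to $\wh\cC_\Sigma$. Therefore
\[
qr^R=\iota\circ q_\Sigma r_\Sigma^R,\qquad rq^R=r_\Sigma q_\Sigma^R\circ\iota^R .
\]
So both bimodules are induced along the fully faithful functor $\iota$ from bimodules that do not depend on $X$. Such induction preserves and reflects compactness. The bimodules are compact for $X'$, since $\cC'$ is smooth, and hence they are compact for $X$.
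\end{proof}

\subsection{The main result}\label{ss:proof}

\begin{lemma}\label{lem:model}
Let $g$ be a weighted homogeneous polynomial of degree $d$ with an isolated critical point of abelian type, whose link is a rational homology sphere. There is a degeneration $W\to\Aff^1$ with a single critical point, near which $W=\{g=t^d\}$, such that $W^o\cong W_1\times(\Aff^1\setminus0)$ and $(*_Z)$ holds for all $Z$.
\end{lemma}

\begin{proof}
Let $w_0,\dots,w_n$ be the weights, and put
\[
\overline W=\{g(z)=(tz_\infty)^d\}\subset\mathbb P(w_0,\dots,w_n,1)\times\Aff^1 .
\]
Its affine part is smooth over $\Aff^1$ away from the origin. Along $z_\infty=0$ it is locally the quotient of a smooth $\Aff^1$-scheme by a finite group acting on the fibers. So there it is \'etale locally a product with $\Aff^1$. Over $t\ne0$ it is a product globally. Resolve the singularities along $z_\infty=0$ by blowups, functorially for smooth morphisms \cite{BM}. The result $W$ is smooth over $\Aff^1$ away from the origin and is still a product over $t\ne0$.

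Let $V=\{g=0\}$. The categories $\Db(W_o)/\Perf(W_o)$ and $\Db(V)/\Perf(V)$ agree, so $(*_Z)$ can be checked for $V$. The grading contracts $V$ to a point, hence $\KH(\Db(Z)\otimes_\CC\Perf V)=\rG(Z)$. It remains to show that the flat pullback $\rG(Z)\to\rG(Z\times V)$ is a rational equivalence.

Since the link is a rational homology sphere, the fundamental class $\QQ(n)[2n]\to M^c(V)$ is an isomorphism on Borel--Moore homology. Realization is conservative on motives of abelian type \cite{Wil}, so it is an isomorphism of motives. Hence flat pullback from $Z$ to $Z\times V$ is bijective on rational higher Chow groups. The spectral sequence from higher Chow groups to $\rG$-theory \cite{Lev} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Assume first that the critical points are weighted homogeneous of abelian type. For each of them take the degeneration $W$ of Lemma~\ref{lem:model}. It is Gorenstein, and it is ramified by Lemma~\ref{lem:kunneth}. By Propositions~\ref{prop:good} and~\ref{prop:local}, every base change of $W$ of sufficiently divisible index has a local compactification.

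Let $B'=\{s^N=t\}\subset B\times\Aff^1$, with $N$ sufficiently divisible. Pull back each $W$ along $s^{N/d}\colon B'\to\Aff^1$, and let $X'$ be the disjoint union of the results. Then $X'$ and $X\times_BB'$ have isomorphic completions along their critical sets, with equations $g=s^N$. Proposition~\ref{prop:transplant} and Theorem~\ref{thm:criterion} give the resolution.

Now let $n=1$, so that all singular points of $X_o$ are unibranch. The operators $T_x$ have finite order by L\^e's theorem \cite{Le} and have no eigenvalue $1$. The exact sequence
\[
0\to H^1(X_o)\to H^1(X_b)\to\textstyle\bigoplus_xH^1(F_x)
\]
shows that the monodromy on $H^1(X_b)$ has finite order. Make a base change and treat each connected component separately. We may then assume that $X$ is ramified, has connected fibers and a section, and has trivial monodromy. By the N\'eron--Ogg--Shafarevich criterion, the Jacobian of $X^o$ extends to an abelian scheme $J$ over $B$.

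Let $a\colon X^o\to J^o$ be the Abel--Jacobi map. Over $B^o$ we have $\cO(-\Delta)\cong(1\times a)^*L\otimes p_2^*L'$ for line bundles $L$ on $X^o\times_BJ^o$ and $L'$ on $X^o$. Since $[\cO_\Delta]=[\cO]-[\cO(-\Delta)]$, condition (1) of Proposition~\ref{prop:good} holds with $Y=J\sqcup B$.

For condition (2), let $\nu\colon Z\to X_o$ be the normalization, which is bijective. By cdh descent \cite{Hae} and by localization, the maps
\[
\KH(Z\times X_o)\xrightarrow{\nu^*}\rK(Z\times Z)\xrightarrow{\nu_*}\rG(Z\times X_o)
\]
are equivalences. We have $[\cO_{X_o}]=\nu_*e$ for a class $e\in\rK_0(Z)$ of rank one, which is a unit. By the projection formula, the map in $(*_Z)$ is $\nu_*(e\cdot\nu^*(-))$, and so is bijective. Thus Proposition~\ref{prop:good} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Granting Theorem~\ref{thm:main}(i), we only need to check that $V=\{g=0\}$ is of abelian type in the last two cases. If $n=2$, then $V\setminus0$ is stratified by finite quotients of products of $\mathbb G_m$ with varieties of dimension at most one.

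If $g$ is invertible, intersect $V$ with the coordinate tori. On each torus $g$ is a sum of monomials with linearly independent exponents, and an isogeny turns it into a Fermat polynomial in some of the variables. Motives of Fermat hypersurfaces are of abelian type \cite{SK}, and the property passes to finite quotients and to stratified unions.
\end{proof}

\section{The monodromy obstruction}

The next result contains Theorem~\ref{thm:main}(i). The use of two hyperplane sections in its proof is borrowed from Beilinson's basic lemma \cite{Bei}.

\begin{theorem}\label{thm:obstruction}
Assume that near each critical point $x$ the degeneration $X$ is analytically isomorphic over $B$ to $\{g_x=t^{N_x}\}$, where $g_x$ has an isolated critical point with monodromy $T_x$. If $X$ has a simultaneous categorical resolution, then $1+T_x+\dots+T_x^{N_x-1}=0$ for all $x$.
\end{theorem}

\begin{proof}
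After shrinking $B$, choose hyperplane sections $H_1,H_2\subset X$ that avoid the critical points, are smooth over $B$, and meet transversally in each fiber. Put $U=X\setminus H_1$ and $H=H_2\cap U$. We first show that the monodromy around $o$ on $H^n(U_b,H_b)$ is trivial.

Let $\mathrm{HP}$ denote periodic cyclic homology relative to $R$, with its Gauss--Manin connection (see \cite{Get} and \cite[\S3]{PVV}). It takes quotient sequences of categories to triangles. For smooth $B$-schemes it is the $2$-periodic relative de Rham complex with the usual connection, compatibly with pullbacks. All categories below have bounded Hochschild homology, so $\mathrm{HP}$ commutes with restriction to $B^o$.

Let $\cC$ be the resolution and put $\cC_U=\cC/\pi^*\Perf_{H_1}(X)$. The functor $\pi_*$ induces functors $\cC_U\to\Db(U)\to\Perf(H)$. Let $\mathcal F$ be the fiber of $\mathrm{HP}(\cC_U)\to\mathrm{HP}(H)$.

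The homology of $\mathrm{HP}(\cC)$ is coherent because $\cC$ is saturated. By the Gysin sequence, so is the homology of $\mathrm{HP}(\Perf_{H_1}(X))$ and of $\mathrm{HP}(H)$. Thus the homology modules of $\mathcal F$ are vector bundles with connection on all of $B$, and have no monodromy around $o$.

Over $B^o$, the composition $\Perf(U)\to\cC_U\to\Perf(U)$ is the identity, compatibly with restriction to $H$. So the de Rham cohomology of the pair $(U,H)$ is a direct summand of the homology of $\mathcal F$ there. This proves the claim.

Let $F$ be the union of the Milnor fibers. The difference between the monodromy on $H^n(U_b,H_b)$ and the identity is the composition
\[
H^n(U_b,H_b)\to H^n(F)\xrightarrow{\ v\ }H^n(F,\partial F)\to H^n(U_b,H_b),
\]
where $v$ is the variation of the degeneration. The cokernel of the first arrow embeds into $H^{n+1}(U_o,H_o)$. This group is zero, since $U_o$ and $H_o$ are affine of dimensions $n$ and $n-1$. The last arrow is Poincar\'e dual to the first one with $H_1$ and $H_2$ exchanged, so it is injective. Hence $v=0$.

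At the point $x$ we have $v=\var_x\circ(1+T_x+\dots+T_x^{N_x-1})$, where $\var_x$ is the variation of $g_x$. Since $\var_x$ is an isomorphism \cite[Chapter~2]{AGV}, the theorem follows.
\end{proof}

\section{Application to simple singularities}

\begin{proof}[Proof of Theorem~\ref{thm:ade}]
For even $n$ the operator $T_x$ is a Coxeter element. It has order $h_x$, so Theorem~\ref{thm:obstruction} implies that $h_x$ divides $N_x$.

Conversely, assume that $h_x$ divides $N_x$ for all $x$. Then $X$ is ramified by Lemma~\ref{lem:kunneth}. Fix $x$, write $g_x=g'(z_0,z_1,z_2)+\sum u_iv_i$, and consider the affine $B$-schemes
\[
U'=\{g'=t^{N_x}\},\qquad U=\{g_x=t^{N_x}\}.
\]
There is a projective small resolution $\rho\colon\widetilde U\to U'$ with $\widetilde U$ smooth over $B$, which is an isomorphism away from the origin \cite{Bri}. One obtains it by restricting the simultaneous resolution of a Slodowy slice \cite{Slo} to a regular eigenline of a Coxeter element.

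By \cite[Theorem~2.14]{BKS}, $\rho_*$ identifies $\Db(U')$ with a quotient of the smooth category $\cC'=\Db(\widetilde U)$. Since $\rho$ is crepant, the kernel $\cK$ and the subcategory $\rho^*\Perf(U')$ are completely orthogonal. Put $\cQ=\cC'/\rho^*\Perf(U')$ and $\cP=\Db(U')/\Perf(U')$, with quotient functors $p_\cQ\colon\cQ\to\cP$ and $p'\colon\Db(U')\to\cP$.

By complete orthogonality, morphisms in $\cC'$ form the fiber product of morphisms in $\Db(U')$ and $\cQ$ over those in $\cP$. For the same reason, the two mixed bimodules in Lemma~\ref{lem:cover} are $p'^Rp_\cQ$ and $p_\cQ^Rp'$. Hence these bimodules are compact and $\cQ$ is smooth.

On a Gorenstein scheme with isolated singularities, the groups $\Hom^i$ in the singularity category are finite-dimensional. They agree with those in $\Db$ for $i\gg0$, while the latter vanish for $i\ll0$ (see \cite{Or1}). The complexes $\Hom_{\cC'}$ are bounded and coherent over $U'$. The fiber product description therefore gives, for any two objects of $\cC'$:
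\begin{equation}\label{eq:degrees}
\Hom^i_\cQ=0\ \text{ for }i\gg0,\qquad\Hom^i_\cQ\cong\Hom^i_\cP\ \text{ for }i\ll0 .
\end{equation}
It also shows that each $\Hom^i_\cQ$ is coherent and supported at the origin, hence finite-dimensional.

Let $\Phi\colon\Db(U')\to\Db(U)$ be the pullback to $\{u=0\}=U'\times\Aff^{n/2-1}$ followed by the pushforward to $U$. By Kn\"orrer periodicity \cite[Theorem~2.1]{Or1}, it identifies $\cP$ with $\Db(U)/\Perf(U)$. Let $p\colon\Db(U)\to\cP$ be the quotient functor.

The right orthogonal to perfect complexes consists of the ind-coherent complexes whose underlying quasicoherent complex is zero. The functor $\Phi$ preserves this orthogonal, so $p^R=\Phi p'^R$. The functor $\Phi^R$ takes perfect complexes to colimits of perfect complexes, so $p=p'\Phi^R$. Thus $p^Rp_\cQ$ and $p_\cQ^Rp$ are induced along $\Phi$ from compact bimodules, and so are compact.

As $\cP$ is supported at the origin, these two bimodules are also induced from the subcategory of complexes supported there. This subcategory is the same for $U$ and for $X$ at $x$. So the bimodules remain compact when $\Db(U)$ is replaced by $\cD=\Db(X)$.

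Now take the products of $\cK$, $\cQ$ and $\cP$ over all critical points, keep the same notation, and define
\[
\cC=\cD\times_\cP\cQ .
\]
The projections to $\cD$ and $\cQ$ are quotient functors. Their kernels $\cK$ and $\cA$ are completely orthogonal, and the mixed bimodules are $p^Rp_\cQ$ and $p_\cQ^Rp$. Hence $\cC$ is smooth by Lemma~\ref{lem:cover}.

The complex $\Hom_\cC$ is the fiber of $\Hom_\cD\oplus\Hom_\cQ\to\Hom_\cP$. Its cohomology is finitely generated over $R$ in each degree. It is bounded, by \eqref{eq:degrees} and the comparison of $\Hom_\cD$ with $\Hom_\cP$. So $\cC$ is proper.

Finally, let $\pi_*$ be the projection to $\cD$ and put $\pi^*a=(a,0)$. Then $\pi^*$ is both left and right adjoint to $\pi_*$. It is an equivalence over $B^o$, because $\cQ$ and $\cP$ vanish there.
\end{proof}

\end{document}
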